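# The most occupied site of a planar critical branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_n$ be the largest number of particles at one site in generation $n$ of a critical branching random walk on $\mathbb Z^2$, conditioned to survive to time $n$. Its order of magnitude was known only to lie between $\log n$ and $(\log n)^2$. We prove that
$$V_n=\kappa(\log n)^2-2\kappa\big(1-\log\tfrac43\big)\log n\,\log\log n+O_{\mathbb P}(\log n)$$
with an explicit constant $\kappa$, and that the error term cannot be improved.

## 1. Introduction

In each generation, every particle is replaced by an independent number of children distributed as $\nu$. Each child then makes an independent step with law $p$. We assume:

* $\mathbb E\nu=1$, $\operatorname{Var}\nu=\sigma^2>0$, and $\mathbb Ee^{c\nu}<\infty$ for some $c>0$;
* $p$ is symmetric and finitely supported, its support generates $\mathbb Z^2$, and $p(0)>0$.

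Let $\Gamma$ be the covariance matrix of $p$. Let $Z_n(x)$ be the number of particles at $x$ in generation $n$, and put $|Z_n|=\sum_xZ_n(x)$ and $V_n=\max_xZ_n(x)$. We write $\mathbb P_\mu$ for the law started from a finite configuration $\mu$, and $\mathbb P=\mathbb P_{\delta_0}$.

### Previous results

For the lazy nearest-neighbour walk, Lalley and Zheng [9, Theorems 3 and 4] proved that, given survival, $V_n$ has order $\log n$ in dimensions $d\ge3$. In the plane they obtained
$$V_n\ge c\log n\ \text{ with probability tending to }1,\qquad V_n=O_{\mathbb P}\big((\log n)^2\big).$$
Bai, Chen and Lin [2] recently found the limit laws, on the scale $\log n$, of the occupancy of a fixed site and of a typical site. They record in their Section 1.1 that the two bounds above remain all that is known about the order of $V_n$.

Related extremal problems have been solved for other processes. The leading order is known for the most visited site of planar random walk [7] and for thick points of four-dimensional critical branching Brownian motion [3]. A limit law is known for the most visited leaf of random walk on a regular tree [4].

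### The new result

Put
$$\kappa=\frac{\sigma^2}{8\pi\sqrt{\det\Gamma}},\qquad \beta=2\log\frac43,\qquad m_n=\kappa\Big[(\log n)^2-(2-\beta)\log n\,\log\log n\Big].$$
For the walk in [2, 9], $\kappa=5\sigma^2/(16\pi)$.

**Theorem.**

**(a)** $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\ \mathbb P\big(|V_n-m_n|>K\log n\ \big|\ Z_n\ne0\big)=0.$

**(b)** *For every* $K$, $\ \displaystyle\liminf_{n\to\infty}\ \mathbb P\big(V_n\ge m_n+K\log n\ \big|\ Z_n\neq0\big)>0.$

In particular, $V_n/(\log n)^2\to\kappa$ in conditional probability. Together, (a) and (b) show that no deterministic centring gives fluctuations $o(\log n)$. We do not prove that $(V_n-m_n)/\log n$ converges in law.

### Method

We start from the idea used by Horton, Kyprianou, Martín-Chávez, Powell and Rivero [8], following Harris, Horton, Kyprianou and Wang, to prove Kolmogorov and Yaglom limits. They write the nonlinear semigroup in terms of the mean semigroup and integrate against the left eigenmeasure. They then show that this single scalar determines the solution to leading order and satisfies a Riccati equation.

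Here the eigenmeasure is counting measure. There is no spectral gap, and Lemma 1 takes its place. We apply the reduction to *positive* exponential moments, almost up to blow-up, and carry it one order further. The extra order produces $\beta$. Scalar reductions of this kind also occur in the renormalisation approach to semilinear heat equations [6].

The reduction gives precise control of an exponential martingale and of its derivative in the parameter. With these we run a curved-barrier argument in the spirit of Bramson [5]. Two observations make up for the lack of an exact tree structure in space. First, a density that is everywhere below the barrier is nearly flat wherever it is close to the barrier (Lemma 3). Second, the Efron–Stein inequality can replace two-point estimates (Proposition 9).

## 2. Preliminaries

Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $p$ and the law of $\nu$ unless a subscript indicates otherwise. Write $\langle f\rangle=\sum_xf(x)$, $p_t=p^{*t}$ and $D_R=[-R,R]^2\cap\mathbb Z^2$.

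We use the theorems of Kolmogorov and Yaglom [1, Chapter I]: $\mathbb P(Z_n\ne0)\sim2/(\sigma^2n)$, and given $Z_n\neq0$, the variable $|Z_n|/n$ converges in law to an exponential variable of mean $\sigma^2/2$.

We also need the standard bound
$$\mathbb P(\text{some particle ever leaves }D_R)\le C/R^2. \tag{1}$$
Sharp asymptotics are in [10]; here is a short proof of (1). Project onto a coordinate, with step law $\bar p$. Let $\pi_k(x)$ be the probability of reaching $[x,\infty)$ within $k$ generations. On $x>0$ we have $\pi_{k+1}=\Psi(\bar p*\pi_k)$, where $\Psi(u)=1-\mathbb E(1-u)^\nu$ is increasing and at most $u-cu^2$ on $[0,1]$. For large $K$, the function $f(x)=(1+x^+/K)^{-2}$ satisfies $f/2\le\bar p*f\le f+Cf^2/K^2$ on $x>0$. Hence $\Psi(\bar p*f)\le f$ there, and $\pi_k\le f$ by induction.

### Kernel estimates

We measure errors with the envelope
$$g_t(x)=\frac{t+1}{(t+1+|x|^2)^2}.$$
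It satisfies
$$\langle g_t\rangle\le C,\qquad g_t(x)\le\min\{(t+1)^{-1},|x|^{-2}\},\qquad g_r*g_t\le Cg_{r+t}.$$
For the last bound, use the supremum bound when $|x|^2\le r+t+1$. Otherwise split the convolution into $|y|\ge|x|/2$ and $|x-y|\ge|x|/2$. Also, $g_t(x)$ changes by a bounded factor if $t$ does, or if $x$ moves by $O(\sqrt t)$.

Let $q_t$ be the centred Gaussian density with covariance $t\Gamma$. Then $q_t(0)=A/t$ with $A=(2\pi\sqrt{\det\Gamma})^{-1}$, and $\kappa=\sigma^2A/4$. The local limit theorem [11, Section 2.1] gives $\|p_t-q_t\|_\infty\le Ct^{-2}$. Interpolating with Hoeffding's bound gives $|p_t(x)-q_t(x)|\le Ct^{-3/2}e^{-c|x|^2/t}$. We also have $q_t^2=\frac A{2t}q_{t/2}$, and $q_r\le\frac trq_t$ for $r\le t$. Therefore, for $t\geq1$,
$$p_t\le Cg_t,\qquad p_t(0)=A/t+O(t^{-2}),\tag{2}$$
$$|p_{t-r}(x-y)-p_t(x)|\le C(1+\sqrt r+|y|)\,t^{-1/2}g_t(x)\qquad(0\le r\le t/2,\ |y|\le\sqrt t),\tag{3}$$
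$$\sigma^2p_t^2=\frac{2\kappa}t\,p_{\lceil t/2\rceil}+O(t^{-1/2}g_t^2),\tag{4}$$
$$p_r\le Cp_t+Ct^{-1/2}g_t\qquad(t/10\le r\le t).\tag{5}$$

**Lemma 1.** *If $1\le r\le t$ and $|f|\le g_r^2$, then $|p_{t-r}*f-\langle f\rangle p_t|\le C(rt)^{-1/2}g_t$.*

*Proof.* If $r>t/2$, both terms are $O(g_t/r)$, because $g_r^2\le g_r/r$.

If $r\le t/2$, write the difference as $\sum_yf(y)\big(p_{t-r}(x-y)-p_t(x)\big)$. For $|y|\le\sqrt t$, use (3) and $\sum_yg_r(y)^2(\sqrt r+|y|)\le Cr^{-1/2}$. For $|y|>\sqrt t$ we have $g_r(y)^2\le Cg_t(y)/t$, so these terms contribute $O(g_t(x)/t)$. ∎

## 3. Reduction to a scalar recursion

For $\theta>0$ define
$$u_t(x)=\mathbb E(1+\theta)^{Z_t(x)}-1,\qquad a_t=\langle u_t\rangle,\qquad s_t=\frac1{\kappa a_t}.$$
A dot denotes $\partial_\theta$. The function $F(u)=\mathbb E(1+u)^\nu-1-u$ is nonnegative and increasing for $u\ge0$. It is analytic near $0$, with $F(u)=\frac{\sigma^2}2u^2+O(u^3)$.

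Conditioning on the first generation gives $u_t=p*u_{t-1}+f_t$, where $f_t=F(p*u_{t-1})$. Hence
$$a_t=\theta+\sum_{r=1}^t\langle f_r\rangle,\qquad u_t-a_tp_t=\sum_{r=1}^t\big(p_{t-r}*f_r-\langle f_r\rangle p_t\big).\tag{6}$$
In particular, $a_t$ increases with $t$.

**Proposition 2.** *There is $a_*>0$ such that, whenever $t\geq 1$ and $a_t\le a_*$,*
$$u_t=a_tp_t+O(a_t^2g_t),\qquad \theta^2\dot u_t=a_t^2p_t+O(a_t^3g_t),\tag{7}$$
$$s_{t-1}-s_t\asymp1/t,\qquad s_t-\beta\log s_t+\log t=s_0-\beta\log s_0+O(1).\tag{8}$$
*Moreover, for each $t$, the function $\theta\mapsto a_t$ takes every value in $(0,a_*]$.*

*Proof.* **The profile.** Suppose that $|u_r-a_rp_r|\le a_rg_r$ for all $r<t$; this is true for $r=0$. Then $f_r\le Ca_{r-1}^2g_r^2$ for $r\le t$. Since $\sum_{r\le t}(rt)^{-1/2}\le2$, Lemma 1 and (6) give $|u_t-a_tp_t|\le Ca_t^2g_t$. This closes the induction if $a_*$ is small.

Differentiating (6) and using $\dot f_r=F'(p*u_{r-1})\,(p*\dot u_{r-1})\ge0$, the same induction gives
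$$\dot u_t=\dot a_tp_t+O(a_t\dot a_tg_t).$$

**First order.** Write $a=a_{t-1}$. Summing $f_t$ and $\dot f_t$ over space gives
$$\frac{a_t}{a_{t-1}}=1+\frac{\sigma^2}2a\,p_{2t}(0)+O(a^2/t),\qquad \frac{\dot a_t}{\dot a_{t-1}}=1+\sigma^2a\,p_{2t}(0)+O(a^2/t).$$
Thus $a_t-a_{t-1}\asymp a^2/t$, which is the first part of (8). The increments of $\log(\dot a_t/a_t^2)$ are $O(a^2/t)=O(a_t-a_{t-1})$. So $\theta^2\dot a_t=a_t^2(1+O(a_t))$, and (7) follows.

**Second order.** By (6),
$$p*u_{t-1}=ap_t+\psi,\qquad \psi=\sum_{r<t}\big(p_{t-r}*f_r-\langle f_r\rangle p_t\big)=O(a^2g_t).$$
We have $a_{r-1}=a+O(a^2\log(et/r))$. So (4) and (7) give
$$f_r=\frac{\kappa a^2}r\,p_{\lceil r/2\rceil}+O\Big(\big(a^3\log(et/r)+a^2r^{-1/2}\big)g_r^2\Big).$$
Applying Lemma 1 to the error term,
$$\langle p_t\psi\rangle=\kappa a^2\sum_{r<t}\frac{p_{2t-\lfloor r/2\rfloor}(0)-p_{2t}(0)}r+O\Big(\frac{a^3+a^2t^{-1/3}}t\Big).$$
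By (2), the sum over $r$ equals
$$\frac A{2t}\sum_{r<t}\frac1{4t-r}+O(t^{-4/3})=\frac A{2t}\log\frac43+O(t^{-4/3}).$$
Therefore
$$\begin{aligned}a_t-a&=\frac{\sigma^2}2\big(a^2p_{2t}(0)+2a\langle p_t\psi\rangle\big)+O\Big(\frac{a^4}t+\frac{a^3}{t^2}\Big)\\&=\frac{\kappa a^2}t\Big(1+\beta\kappa a+O(a^2+t^{-1/3})\Big).\end{aligned}$$
Equivalently,
$$s_{t-1}-s_t=\frac1t\Big(1+\frac\beta{s_t}+O(a^2+t^{-1/3})\Big).$$
So $s_t-\beta\log s_t$ decreases by $1/t+O(a^2/t+t^{-4/3})$ at step $t$. The errors have bounded sum, which proves (8).

Finally, $a_t$ is a power series in $\theta$ with nonnegative coefficients and no constant term, and $a_{t-1}\le a_t\le2a_{t-1}$ whenever $a_{t-1}\le a_*$. The last assertion follows by continuity and induction on $t$. ∎

## 4. The barrier

In Sections 4–7, $S$ is a sufficiently large constant and $n\ge n_0(S)$. Unsubscripted constants depend on neither. Choose $\theta$ so that $s_n=S$. Put
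$$t_*=\lceil e^{S/4}\rceil,\qquad w=1-(2+\beta)\frac{\log s_0}{s_0}.$$
Note that $w\to1$ as $n\to\infty$. For $t_*\le t\le n$ define
$$d_t=\min(s_t,\log t),\qquad \rho_t=\frac{d_t^{1/2}}{s_t},\qquad\delta_t=\frac{d_t^{1/4}}{s_t},\qquad\eta_t=\frac{d_t^{-5/4}}t,$$
$$b_t=\kappa s_t^2(w+\delta_t),\qquad B_t=a_tb_t=ws_t+d_t^{1/4}.$$
The barrier for the particle density, $t$ steps before the end, will be $b_t$. In units of $\kappa s_t^2$, its margin above $w$ is $\delta_t$, and the scale of the remaining fluctuations is $\rho_t$.

We have $d_t\ge S/4$. By (8), the sum of $1/t$ over $\{t:d_t\in[i,i+1]\}$ is bounded uniformly in $i$. Hence
$$\sum_{t=t_*}^n\eta_t\le CS^{-1/4},\qquad\sum_{t=t_*}^n\frac{d_t^3e^{-d_t^{1/4}}}t\le S^{-10}.\tag{9}$$
Also by (8), $s_0-s_t\asymp\log t$, and each of $s_t,d_t,B_t$ changes by $O(1)$ when $t$ changes by a bounded factor. Moreover,
$$\rho_t^2\asymp\frac1{s_t}-\frac1{s_0},\qquad|\delta_t-\delta_{t-1}|\le C\eta_t\rho_t.\tag{10}$$

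The value of $w$ is chosen so that
$$\frac c{d_t}\,\frac{ne^S}t\le s_t^2e^{ws_t}\le Cd_t^3\,\frac{ne^S}t.\tag{11}$$
To see this, apply (8) at $t$ and at $n$ to get
$$s_t^2e^{ws_t}\asymp \frac{ne^S}t\,S^{-\beta}e^{(2+\beta)\phi},\qquad\phi=\log s_t-\frac{s_t}{s_0}\log s_0.$$
Since $(\log s)/s$ decreases for $s\ge e$, we have $0\le\phi\le\log s_t$ and
$$\phi\le(s_0-s_t)\frac{\log s_0}{s_0}\le\log(s_0-s_t).$$
So $1\le e^\phi\le Cd_t$. As $\beta<1$ and $S\le 4d_t$, this proves (11).

Finally, (8) gives $s_{t_*}=\log n+\beta\log\log n+\frac34S+O(\log S)$ and $s_0=\log n+O(\log\log n)$. Therefore
$$\kappa ws_{t_*}^2=m_n+\kappa\big(\tfrac32S+O(\log S)\big)\log n.\tag{12}$$

### Two martingales

Start from a finite configuration $\mu$ and index time backwards. Let $\xi_t=Z_{n-t}$, and let $\mathcal F_t$ be the history up to generation $n-t$. All martingales below run as $t$ decreases. Define
$$\mathcal B_t=\big\{\|p_{\lfloor r/8\rfloor}*\xi_r\|_\infty\le b_r\ \text{ for all }r\in[t,n]\big\}.$$

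Fix a site $x$ and an integer $j\ge0$. The shift $j$ is needed only in Section 6. Call $t$ *admissible* if $\max(t_*,2j)\le t\le n$. With $v_t=\log(1+u_t)$, put
$$M_t=(v_{t-j}*\xi_t)(x),\qquad W_t=\kappa\theta^2(\dot v_{t-j}*\xi_t)(x),\qquad Y_t=w+2\delta_t-W_t.$$
Then $e^{M_t}=\mathbb E_\mu[(1+\theta)^{\xi_j(x)}\mid\mathcal F_t]$ is a martingale.

Let $\mathbb Q$ have density $e^{M_t-M_n}$ with respect to $\mathbb P_\mu$ on $\mathcal F_t$. The one-step density is a product over particles, so particles still reproduce independently under $\mathbb Q$. Differentiating the martingale identity in $\theta$ shows that $W$ is a $\mathbb Q$-martingale.

In Lemmas 3–5 we abbreviate $s=s_t$, $a=a_t$ and $k=t-j\in[t/2,t]$. By (7) and (8), for $i\in\{k-1,k\}$,
$$v_i=ap_i+O(a^2g_t),\qquad s\kappa\theta^2\dot v_i=ap_i+O(a^2g_t).\tag{13}$$

**Lemma 3.** *Let $t$ be admissible. On $\mathcal B_t$,*
$$\|g_t*\xi_t\|_\infty\le Cs^2,\tag{14}$$
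$$M_t=a(p_k*\xi_t)(x)+O(1)=sW_t+O(1),\tag{15}$$
$$sY_t\ge d_t^{1/4}-C\ge\tfrac12d_t^{1/4}\ge1,\tag{16}$$
$$(p_{\lceil k/2\rceil}*\xi_t)(x)=\kappa s^2\big(w+O(Y_t+t^{-1/2})\big).\tag{17}$$

*Proof.* Let $r=\lfloor t/8\rfloor$. The law $p_r$ puts mass at least $1/2$ within distance $C\sqrt t$ of the origin, so $g_t\le Cg_t*p_r$. This gives (14), and (15) follows from (13). Since $k\ge r$, we have $p_k*\xi_t\le b_t$, which gives (16).

For (17), let $f=b_t-p_r*\xi_t$, so that $0\le f\le b_t$. By (5),
$$0\le b_t-(p_{\lceil k/2\rceil}*\xi_t)(x)=(p_{\lceil k/2\rceil-r}*f)(x)\le C(p_{k-r}*f)(x)+Ct^{-1/2}b_t.$$
By (15) and (16), $(p_{k-r}*f)(x)=b_t-(p_k*\xi_t)(x)\le Cs^2Y_t$. Finally, $\delta_t\le2Y_t$ by (16). ∎

**Lemma 4.** *Let $t$ and $t-1$ be admissible. Put $\Delta M=M_{t-1}-M_t$ and $\Delta W=W_{t-1}-W_t$. On $\mathcal B_t$, under both $\mathbb P_\mu$ and $\mathbb Q$,*
$$\mathbb E\big[e^{\sqrt t\,(|\Delta M|+s|\Delta W|)}\mid\mathcal F_t\big]\le C.\tag{18}$$
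*Moreover, on $\mathcal B_t$,*
$$\mathbb E_{\mathbb Q}[(\Delta W)^2\mid\mathcal F_t]=\frac{2w}{ks^2}\big(1+O(Y_t+t^{-1/2})\big).\tag{19}$$

*Proof.* Consider a particle of $\xi_t$ at $z$ with $\nu$ children, and put $\chi=ag_t(x-z)\le a/t$. By (14), the sum of $\chi^2$ over all particles is at most $C/t$.

By (13), the contributions of this particle to $\Delta M$ and to $s\Delta W$ are $O(\chi(1+\nu))$. The density of its reproduction law under $\mathbb Q$ is the exponential of its contribution to $\Delta M$. This density has $\mathbb P_\mu$-mean one, and the contribution to $\Delta W$ has $\mathbb Q$-mean zero. It follows that both contributions have mean $O(\chi^2)$ under both measures.

Since $\sqrt t\,\chi$ is small and $\nu$ has an exponential moment, the moment generating functions of these contributions at $\pm2\sqrt t$ are at most $e^{Ct\chi^2}$. Multiplying over particles and applying Cauchy–Schwarz proves (18).

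By (13) and (3), the children of the particle contribute
$$\nu\big(ap_k(x-z)+O((a+t^{-1/2})\chi)\big)$$
to $sW_{t-1}$. The $\mathbb Q$-variance of this quantity is $\sigma^2a^2p_k(x-z)^2+O((a+t^{-1/2})\chi^2)$. Summing over particles and using (4),
$$s^2\,\mathbb E_{\mathbb Q}[(\Delta W)^2\mid\mathcal F_t]=\frac{2\kappa a^2}k(p_{\lceil k/2\rceil}*\xi_t)(x)+O\Big(\frac{a+t^{-1/2}}t\Big).$$
Now use (17), the identity $\kappa as=1$, and the bound $a\le CY_t$ from (16). ∎

## 5. A ballot estimate

The function
$$h(\tau,y)=y\,\tau^{-3/2}e^{-y^2/(2\tau)}$$
solves $\partial_\tau h=\frac12\partial_y^2h$. Write $h^+=\max(h,0)$.

Given an admissible $T$ and $\lambda\ge\rho_T$, define for $T\le t\le n$
$$\tau_t=\lambda^2+\sum_{T<r\le t}\frac{2w}{(r-j)s_r^2}.$$
By (8) and (10),
$$\tau_t\asymp\lambda^2+\rho_t^2,\qquad s_t\sqrt{\tau_t}\ge1.\tag{20}$$

**Lemma 5.** *Let either $y_t=Y_t+\lambda$ for all $t$, or $y_t=Y_t-3\delta_t$ for all $t$. For $T<t\le n$, on $\mathcal B_t$,*
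$$\big|\mathbb E_{\mathbb Q}[h(\tau_{t-1},y_{t-1})\mid\mathcal F_t]-h(\tau_t,y_t)\big|\le C\eta_t\,\tau_t^{-1}e^{-Y_t/\sqrt{\tau_t}}.$$
*In the first case, the same bound holds with $h^+$ in place of $h$.*

*Proof.* Write $\tau=\tau_t$, $z=y_t/\sqrt\tau$, $\zeta=\Delta W/\sqrt\tau$ and $\epsilon=(\tau_t-\tau_{t-1})/\tau$. By (20) and the inequalities $d_t\le s$ and $d_t\le\log t$,
$$z=Y_t/\sqrt\tau+O(1),\qquad|\zeta|\le s|\Delta W|,$$
$$\epsilon\le C/t,\qquad\epsilon\sqrt\tau\le\frac C{ts\sqrt{d_t}}\le C\eta_t,\qquad t^{-3/2}\le C\eta_t.$$
By scaling and (10),
$$\tau\,h(\tau_{t-1},y_{t-1})=h\big(1-\epsilon,\ z-\zeta+O(\eta_t)\big).$$
On $[\frac12,1]\times\mathbb R$, the derivatives of $h$ of order at most three are $O(e^{-2|y|})$. So the right-hand side equals
$$h-\epsilon\,\partial_\tau h-\zeta\,\partial_yh+\tfrac12\zeta^2\partial_y^2h+O\Big((\eta_t+\epsilon^2+\epsilon|\zeta|+|\zeta|^3)\,e^{2|\zeta|-2|z|}\Big),$$
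with $h$ and its derivatives evaluated at $(1,z)$.

Take conditional $\mathbb Q$-expectations. The term linear in $\zeta$ vanishes. By (18), the remainder contributes $O(\eta_te^{-2|z|})$. By (19),
$$\mathbb E_{\mathbb Q}[\zeta^2\mid\mathcal F_t]-\epsilon=O\big(\epsilon(Y_t+t^{-1/2})\big)=O\big(\eta_t(1+|z|)\big).$$
The heat equation now gives the first claim.

In the first case $y_t>0$, so it remains to bound the negative part at time $t-1$. By (10) and (16), $y_{t-1}\ge Y_t/2-\Delta W$. The negative part is therefore at most
$$C\tau^{-3/2}(\Delta W-Y_t/2)^+\le C\tau^{-1}e^{\sqrt t\,s(\Delta W-Y_t/2)}.$$
By (18), its expectation is at most $C\tau^{-1}e^{-\sqrt t\,sY_t/2}$. Since $sY_t\ge\max(1,Y_t/\sqrt\tau)$, this is at most $C\tau^{-1}e^{-\sqrt t/4}e^{-Y_t/\sqrt\tau}$, which suffices. ∎

**Lemma 6.** *Uniformly in $\mu$, $x$, $j$, admissible $T$, and $\lambda\ge\rho_T$,*
$$\mathbb Q(\mathcal B_T,\ Y_T\le\lambda)\le CS\lambda^2,\qquad\mathbb E_{\mathbb Q}[e^{-Y_T/\lambda};\mathcal B_T]\le CS\lambda^2.\tag{21}$$
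*Consequently,*
$$\mathbb E_\mu[e^{2(M_T-B_T)};\mathcal B_T]\le C\,d_T^3e^{-d_T^{1/4}}\,\frac Tn\,e^{M_n-S}.\tag{22}$$

*Proof.* Let $K_*$ be the supremum of $\lambda^{-2}\mathbb Q(\mathcal B_T,Y_T\le\lambda)$ over admissible $T$ and $\lambda\ge\rho_T$. It is finite. Splitting according to the integer part of $Y_t/\lambda'$ gives
$$\mathbb E_{\mathbb Q}[e^{-Y_t/\lambda'};\mathcal B_t]\le CK_*\lambda'^2\qquad\text{whenever }\lambda'\ge c\rho_t.\tag{23}$$

Fix $T$ and $\lambda$, and take $y_t=Y_t+\lambda$. Since $\mathcal B_{t-1}\subset\mathcal B_t$, Lemma 5 and (23) give
$$\mathbb E_{\mathbb Q}[h^+(\tau_{t-1},y_{t-1});\mathcal B_{t-1}]\le\mathbb E_{\mathbb Q}[h^+(\tau_t,y_t);\mathcal B_t]+CK_*\eta_t.$$
At $t=n$ we have $h^+\le1/\tau_n\le CS$, because $\rho_n^2=1/S$. At $t=T$ we have $h^+\ge c\lambda^{-2}$ when $0\le Y_T\le\lambda$. Summing over $t$, using (9), and taking the supremum,
$$K_*\le CS+CS^{-1/4}K_*.$$
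For large $S$ this gives $K_*\le CS$, which proves (21).

By (15) and (16), on $\mathcal B_T$ we have $B_T-M_T=s_T(Y_T-\delta_T)+O(1)$ and $s_T(Y_T-\delta_T)\ge-C$. Since $s_T\rho_T\ge1$ and $\delta_T\le\rho_T$, it follows that $B_T-M_T\ge Y_T/\rho_T-C$. Hence the left side of (22) equals
$$e^{M_n-B_T}\,\mathbb E_{\mathbb Q}[e^{M_T-B_T};\mathcal B_T]\le CS\rho_T^2\,e^{M_n-B_T}.$$
Now apply (11) and $S\le4d_T$. ∎

## 6. The barrier is unlikely to be crossed

We need one crude estimate for short time intervals.

**Lemma 7.** *Let $0\le r\le r'$ be integers, let $\Lambda=(r'+1)/(r+1)$, and let $0<\alpha\le c/\Lambda$. Then*
$$\mathbb E_\mu\exp\big(\alpha(p_r*Z_{r'-r})(y)\big)\le\exp\big(\alpha(1+C\alpha\Lambda)(p_{r'}*\mu)(y)\big).$$

*Proof.* Let $U_0=e^{\alpha p_r}-1\le\alpha(1+C\alpha)p_r$ and $U_{i+1}=p*U_i+F(p*U_i)$. The left side equals $\prod_z(1+U_{r'-r}(y-z))^{\mu(z)}$.

We have $\|U_{i+1}\|_\infty\le\|U_i\|_\infty(1+C\|U_i\|_\infty)$, and there are at most $(r+1)\Lambda$ steps. So $\|U_i\|_\infty\le C\alpha/(r+1)$ throughout, provided $\alpha\Lambda$ is small. Hence $U_{i+1}\le(1+C\alpha/(r+1))\,p*U_i$, and iteration proves the claim. ∎

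**Proposition 8.** *Let $R\ge\sqrt n$ and $0\le\gamma\le S$. Suppose that $\mu$ is supported in $D_R$ and $\|p_{\lfloor n/20\rfloor}*\mu\|_\infty\le\kappa S\gamma$. Then $\mathcal B_n$ holds, and*
$$\mathbb P_\mu(\mathcal B_{t_*}^c)\le\Pi:=C\frac{|\mu|}{R^2}+CS^{-10}\frac{R^2}ne^{\gamma-S}.$$
*Moreover, for $K\ge0$,*
$$\mathbb P_\mu\big(V_n>b_{t_*}+K/a_{t_*}\big)\le\Pi+C_S\frac{R^2}ne^{-2K}.$$

*Proof.* The event $\mathcal B_n$ holds because $b_n\ge\kappa S^2$ for large $n$. By (15), $M_n\le\gamma+C$ for every site and every $j\le n/2$.

**Localisation.** By (1) and Doob's inequality, outside an event of probability $C|\mu|/R^2$, all particles stay in $D_{2R}$ and $\sup_i|Z_i|\le R^2$. In that case $(p_r*\xi_t)(x)\le C<b_t$ for all $r$ and all $x\notin D_{3R}$. So we only need to consider crossings at sites of $D_{3R}$.

**One block of times.** For an integer $T\in[t_*,n]$, let $\mathcal A_T$ be the event that the largest $t$ for which $\mathcal B_t$ fails lies in $[T,21T/20]$, and that $(p_{\lfloor t/8\rfloor}*\xi_t)(x)>b_t$ for some $x\in D_{3R}$. Put
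$$j=\lfloor19T/20\rfloor,\qquad T'=\min(2T,n),\qquad\omega(y)=\big(1+\operatorname{dist}(y,D_{3R})^2/n\big)^{-2}.$$
Then $\mathcal A_T\subset\mathcal B_{T'}$ and $\langle\omega\rangle\le CR^2$. Define
$$X_t=\sum_y\omega(y)\exp\big(2a_T(p_{t-j}*\xi_t)(y)\big),\qquad T\le t\le T'.$$
This is a submartingale, since each $(p_{t-j}*\xi_t)(y)$ is a martingale.

For $t$ in the block, $r:=\lfloor t/8\rfloor-(t-j)$ lies in $[T/50,n-1]$. Hence $p_r(x-y)\le C\omega(y)/T$ for $x\in D_{3R}$. Jensen's inequality gives
$$\exp\big(2a_T(p_{\lfloor t/8\rfloor}*\xi_t)(x)\big)\le CX_t/T.$$
Since $a_Tb_t=B_{T'}+O(1)$, Doob's inequality conditional on $\mathcal F_{T'}$ yields
$$\mathbb P_\mu(\mathcal A_T)\le\frac CT\,e^{-2B_{T'}}\,\mathbb E_\mu[X_T;\mathcal B_{T'}].$$

Apply Lemma 7 from time $T'$, with indices $T-j$ and $T'-j$, so that $\Lambda\le C$. Using (14) and $a_T=a_{T'}+O(a_{T'}^2)$, we obtain
$$\mathbb P_\mu(\mathcal A_T)\le\frac CT\sum_y\omega(y)\,\mathbb E_\mu\Big[\exp\big(2a_{T'}(p_{T'-j}*\xi_{T'})(y)-2B_{T'}\big);\mathcal B_{T'}\Big].$$
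If $T'=2T$, then $T'$ is admissible for $j$, and we apply (15) and (22) at the site $y$. Otherwise $T'=n<2T$ and $n-j\ge n/20$, so the expectation is at most
$$e^{2\gamma-2B_n}\le Ce^{\gamma-S}e^{-d_n^{1/4}}.$$
In both cases,
$$\mathbb P_\mu(\mathcal A_T)\le C\frac{R^2}n\,e^{\gamma-S}\,d_T^3e^{-d_T^{1/4}}.$$
Cover $[t_*,n]$ by blocks with $T$ growing geometrically, and sum using (9). This proves the first bound.

**The last $t_*$ generations.** Since $a_{t_*}\to0$ as $n\to\infty$, Lemma 7 applies with $r=0$, $r'=t_*$ and $\alpha=2a_{t_*}$. Together with Markov's inequality, (15) and (22) for $j=0$, it gives
$$\mathbb P_\mu\big(\mathcal B_{t_*},\ Z_n(x)>b_{t_*}+K/a_{t_*}\big)\le C_Se^{-2K}\,\mathbb E_\mu[e^{2(M_{t_*}-B_{t_*})};\mathcal B_{t_*}]\le \frac{C_Se^{-2K}}n.$$
Summing over $x\in D_{2R}$ proves the second bound. ∎

## 7. Some site comes close to the barrier

Put $R_0=e^{\sqrt S/2}\sqrt n$ and $\varrho=\kappa S(S-\sqrt S)$. Tile $\mathbb Z^2$ by squares of side $\ell=\lfloor S^{-2}\sqrt n\rfloor$. Call $\mu$ *flat* if it has exactly $\lfloor\varrho\ell^2\rfloor$ particles in each tile meeting $D_{2R_0}$, and no other particles.

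**Proposition 9.** *For every flat $\mu$,*
$$\mathbb P_\mu\big(V_{n-t_*}\ge m_n+\tfrac13\kappa S\log n\big)\ge\tfrac12.$$

*Proof.* **Step 1: the initial state.** By (3), spreading each particle uniformly over its tile changes $p_{\lfloor n/20\rfloor}*\mu$ and $p_n*\mu$ by $O(\varrho S^{-2})=O(1)$. Also, $p_n$ gives mass $O(e^{-\sqrt S})$ to the complement of $D_{R_0}$. Therefore
$$\|p_{\lfloor n/20\rfloor}*\mu\|_\infty\le\varrho+C,\qquad p_n*\mu=\varrho+O(1)\ \text{ on }D_{R_0}.$$
Apply Proposition 8 with $R=S^2R_0$ and $\gamma=S-\sqrt S+1$. Since $|\mu|\le CS^2R_0^2$, we get
$$\mathbb P_\mu(\mathcal B_{t_*}^c)\le CS^{-2}.\tag{24}$$

Take $j=0$, $T=t_*$ and $\lambda=\rho_{t_*}$, so that $\tau_t\asymp\rho_t^2$. We now display the dependence on $x$, and all sums over $x$ run over $D_{R_0}$. Put
$$y_t(x)=Y_t(x)-3\delta_t=w-\delta_t-W_t(x),$$
$$H_t=\sum_xe^{M_t(x)}h^+(\tau_t,y_t(x)),\qquad G_t(x)=\tau_t^{-1}e^{M_t(x)-Y_t(x)/\sqrt{\tau_t}}.$$
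By (15), on $D_{R_0}$ we have $M_n(x)=S-\sqrt S+O(1)$ and $y_n(x)\asymp S^{-1/2}\asymp\sqrt{\tau_n}$. These estimates and (21) give
$$H_n\ge cSne^S,\qquad\sum_x\mathbb E_\mu[G_t(x);\mathcal B_t]\le CSne^S.\tag{25}$$
We will show that $H$ is unlikely to lose half of its initial value.

**Step 2: the drift.** For each $x$, change measure to the corresponding $\mathbb Q$. Use $\mathbb E_{\mathbb Q}h^+\ge(\mathbb E_{\mathbb Q}h)^+$ and Lemma 5. On $\mathcal B_t$, this gives
$$\mathbb E_\mu[H_{t-1}\mid\mathcal F_t]\ge H_t-C\eta_t\sum_xG_t(x).\tag{26}$$

**Step 3: the variance.** Put $\bar G_t=\tau_t^{-1}e^{s_t(w-\delta_t)}$. By (11),
$$\bar G_t\le Cd_t^2e^{-d_t^{1/4}}\,\frac{ne^S}t.$$
We claim that, on $\mathcal B_t$,
$$\operatorname{Var}_\mu(H_{t-1}\mid\mathcal F_t)\le C\bar G_t\sum_xG_t(x).\tag{27}$$

Write $s=s_t$. Given $\mathcal F_t$, the variable $H_{t-1}$ is a function of the independent offspring configurations of the particles of $\xi_t$. By the Efron–Stein inequality, its variance is at most half the sum, over particles, of the mean squared change caused by resampling that particle's offspring configuration.

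Resample the offspring of a particle at $z$, and let $\nu,\nu'$ be the two offspring numbers. By (13), the pair $(M_{t-1}(x),sW_{t-1}(x))$ moves by at most $Ca_tg_t(x-z)(\nu+\nu')$.

Let $J_x$ be the sum of the two values of $|\Delta M(x)|+s|\Delta W(x)|$. On the segment joining the two versions of the pair, each coordinate is within $J_x$ of the corresponding coordinate of $(M_t(x),sW_t(x))$.

The $x$-th summand of $H_{t-1}$ is obtained by evaluating, at this pair, the locally Lipschitz function
$$(M,U)\mapsto e^Mh^+(\tau_{t-1},\,w-\delta_{t-1}-U/s).$$
Since $s\sqrt{\tau_t}\ge1$, its local Lipschitz constant is at most
$$C\tau_t^{-1}\exp\big(M-|w-\delta_{t-1}-U/s|/\sqrt{\tau_t}\big).$$
On the segment, this is at most $Ce^{2J_x}G_t(x)$.

The function also vanishes when $U>s(w-\delta_{t-1})$. At all other points of the segment, (15) gives $M\le s(w-\delta_t)+2J_x+C$. So the Lipschitz constant on the segment is also at most $Ce^{2J_x}\bar G_t$.

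Taking the geometric mean of the two bounds, the $x$-th summand changes by at most
$$Ca_tg_t(x-z)\,(\nu+\nu')e^{2J_x}\big(\bar G_tG_t(x)\big)^{1/2}.$$
By (18) and Hölder's inequality, $(\nu+\nu')e^{2J_x}$ has bounded conditional $L^2$ norm. By the Minkowski and Cauchy–Schwarz inequalities, the mean squared change of $H_{t-1}$ is therefore at most
$$Ca_t^2\,\bar G_t\sum_xg_t(x-z)G_t(x).$$
Summing over particles and using (14) proves (27).

**Step 4: conclusion.** Define
$$\mathcal M=\sum_{t_*<t\le n}\mathbf 1_{\mathcal B_t}\big(H_{t-1}-\mathbb E_\mu[H_{t-1}\mid\mathcal F_t]\big),\qquad\mathcal D=\sum_{t_*<t\le n}\mathbf 1_{\mathcal B_t}\,\eta_t\sum_xG_t(x).$$
By (26), $H_{t_*}\ge H_n+\mathcal M-C\mathcal D$ on $\mathcal B_{t_*}$. By (9), (25), (27) and orthogonality of martingale increments,
$$\mathbb E_\mu\mathcal M^2\le CS^{-9}(ne^S)^2,\qquad\mathbb E_\mu\mathcal D\le CS^{3/4}ne^S.$$
Combining these with (24) and (25), with probability $1-O(S^{-1/4})$ the event $\mathcal B_{t_*}$ holds and $H_{t_*}\ge H_n/2$.

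Now let $s=s_{t_*}$. Note that $\tau_{t_*}=d_{t_*}/s^2\le S/s^2$. We also have $h^+(\tau_t,y_t)\le C\tau_t^{-1}e^{-2Y_t/\sqrt{\tau_t}}$. So a site with $Y_{t_*}(x)>S/s$ contributes at most $Ce^{-\sqrt S}G_{t_*}(x)$ to $H_{t_*}$. By (25) and Markov's inequality, the probability that $\mathcal B_{t_*}$ holds and these sites together contribute at least $H_n/2$ is $O(e^{-\sqrt S})$.

Hence, with probability at least $1/2$, the event $\mathcal B_{t_*}$ holds and some site has $Y_{t_*}(x)\le S/s$. For this site, (15) and (12) give
$$V_{n-t_*}\ge(p_{t_*}*\xi_{t_*})(x)\ge\kappa ws^2-\kappa Ss\ge m_n+\kappa\big(\tfrac12S-C\log S\big)\log n.$$
For large $S$ this proves the proposition. ∎

## 8. Proof of the Theorem

We write $N$ for the generation in the Theorem. Note that $m_N-m_n=O_\epsilon(\log N)$ when $\epsilon N\le n\le N$.

### Upper bound in (a)

Let $n=\lfloor N/2\rfloor$ and $J\ge1$. By Markov's inequality and (1), outside an event of probability $C/(JN)$, the configuration $\mu=Z_{N-n}$ has at most $Jn$ particles and is supported in $D_{J\sqrt n}$.

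For such $\mu$ we have $\|p_{\lfloor n/20\rfloor}*\mu\|_\infty\le CJ$. So Proposition 8 applies with $R=J\sqrt n$ and $\gamma=1$, provided $S$ is large in terms of $J$. Kolmogorov's estimate at times $N-n$ and $N$ then gives
$$\mathbb P\big(V_N>b_{t_*}+K/a_{t_*}\ \big|\ Z_N\ne0\big)\le \frac CJ+CJ^2S^{-10}+C_SJ^2e^{-2K}.$$
Choosing $J$, then $S$, then $K$ makes the right side arbitrarily small. By (12), $b_{t_*}+K/a_{t_*}\le m_N+C_{S,K}\log N$. This proves the upper bound.

### Proof of (b)

Fix a large $S$. Let $n=\lfloor N/3\rfloor$ and $n'=N-2n+t_*$, so that $n'\in[n,2n]$ for large $N$. Let $J$ be a large integer.

By the theorems of Kolmogorov and Yaglom, $\mathbb P(|Z_n|\ge2Jn)\ge c_J/n$. For a suitable constant $C_0$, given the genealogical tree, the expected proportion of generation $n$ outside $D_{C_0\sqrt n}$ is at most $1/4$. So, with probability at least $c_J/(2n)$, this box contains at least $Jn$ particles.

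Keep $Jn$ of these particles and run them for $n'$ further generations. There are at most $C_S$ tiles meeting $D_{2R_0}$. By the local limit theorem, the number of descendants in each such tile has mean at least $c_SJn$. Its variance is at most $Jn(1+\sigma^2n')\le CJn^2$. A flat configuration requires at most $Cn$ particles per tile. By Chebyshev's inequality, if $J$ is large in terms of $S$, then with probability at least $1/2$ the descendants contain a flat configuration.

Keep only this configuration and apply Proposition 9 to the remaining $N-n-n'=n-t_*$ generations. Discarding particles can only decrease the maximum, so
$$\mathbb P\big(V_N\ge m_n+\tfrac13\kappa S\log n\big)\ge c_S/N.$$
We have $m_N-m_n\le C\log N$ with $C$ independent of $S$, and $S$ is arbitrarily large. Kolmogorov's estimate now gives (b).

### Lower bound in (a)

By (b), $\mathbb P(V_n\ge m_n)\ge c/n$ for large $n$. Fix $\epsilon\in(0,1/2)$ and let $n=\lfloor\epsilon N\rfloor$.

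Each particle of generation $N-n$ independently has probability at least $c/n$ of having $m_n$ or more descendants at a single site in generation $N$. Therefore
$$\mathbb P(Z_N\ne0,\ V_N<m_n)\le\mathbb P\big(0<|Z_{N-n}|\le\sqrt\epsilon\,N\big)+\mathbb P(Z_{N-n}\ne0)\,e^{-c/\sqrt\epsilon}.$$
By the theorems of Kolmogorov and Yaglom,
$$\limsup_{N\to\infty}\mathbb P(V_N<m_n\mid Z_N\ne0)\le C\sqrt\epsilon+Ce^{-c/\sqrt\epsilon}.$$
Since $m_n\ge m_N-C_\epsilon\log N$ and $\epsilon$ is arbitrary, the proof is complete. ∎
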